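\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{section-lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\lie{\mathfrak}
\newcommand\ca{\mathscr}
\newcommand\g{\lie{g}}
\newcommand\h{\lie{h}}
\newcommand\m{\lie{m}}
\newcommand\Z{\mathbf{Z}}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\U{\mathbf{U}}
\newcommand\SU{\mathbf{SU}}
\newcommand\Spin{\mathbf{Spin}}
\newcommand\dd{\mathbf{d}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\longto{\longrightarrow}
\newcommand\even{\mathrm{even}}
\newcommand\eps{\varepsilon}
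\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cliff}{cliff}

\begin{document}

\title[Elliptic operators and GKRS multiplets]{Homogeneous elliptic
operators and the minimality of GKRS multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J05, 19L47 (22E46, 55R91)}


\begin{abstract}
Let $G$ be a compact Lie group and $H$ a closed subgroup.  We
determine which pairs of homogeneous vector bundles on $G/H$ have
multiples that are joined by an invariant elliptic operator.  The
condition is that the characters of the two fibres should agree to a
prescribed order at each element of $H$.  For connected groups of
equal rank we deduce that the least number of irreducible modules out
of which a nontrivial invariant elliptic operator can be built is the
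Euler characteristic of $G/H$, and that the sets of modules attaining
this number are exactly the Gross-Kostant-Ramond-Sternberg multiplets.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Bott \cite{bott} discovered that the index of an invariant elliptic
operator on a compact homogeneous space $M=G/H$ can be computed
without looking at the operator: it depends only on the $H$-modules
$U^0$ and $U^1$ that define its source and target.  This raises the
question of which pairs of modules occur.  For connected groups of
equal rank his work, as completed by Landweber and Sjamaar
\cite{landweber-sjamaar}, gives a stable answer.  The difference
$[U^0]-[U^1]$ must be divisible by the Euler class of the twisted
$\Spin^c$ Dirac operator, and if it is, an operator exists after a
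suitable module has been added to both sides.  The added module
usually has many constituents that are foreign to $U^0$ and $U^1$.

Unstable results are known in special situations.  B\"ar \cite{baer}
treated groups that act transitively on the unit sphere of the tangent
space, and Hotta \cite{hotta} constructed elliptic complexes on inner
symmetric spaces.  Our object is to do away with the foreign
constituents on an arbitrary homogeneous space and then to find the
smallest pairs.  There are two main results, an existence theorem and
a minimality theorem.

The existence theorem, Theorem \ref{theorem;existence}, holds for
every closed subgroup $H$.  It says that an invariant elliptic
pseudodifferential operator from $N$ copies of $U^0$ to $N$ copies of
$U^1$ exists for some $N\ge1$ if and only if the characters of $U^0$
and $U^1$ agree at each $h\in H$ to order $\frac12\dim(\g/\h)^h$.
Corollary \ref{corollary;differential} is the corresponding criterion
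for differential operators.  The theorem is not a formal consequence
of equivariant K-theory, because stably isomorphic equivariant bundles
need not have isomorphic multiples (Example \ref{example;stable}).

The minimality theorem, Theorem \ref{theorem;minimal}, concerns
connected groups of equal rank.  To explain the triplets of
$\Spin(9)$-modules found by Pengpan and Ramond \cite{pengpan-ramond},
Gross, Kostant, Ramond and Sternberg \cite{gkrs} attached to each
irreducible $G$-module a multiplet of irreducible (projective)
$H$-modules, whose cardinality is the Euler characteristic of $M$.
Kostant \cite{kostant} realized the multiplets as kernels of cubic
Dirac operators, and an analogue in equivariant K-theory was given in
\cite[\S\,4.2]{landweber-sjamaar}.  We prove a converse, which
characterizes the multiplets by means of the isotropy representation
alone.  An elliptic operator between non-isomorphic modules involves
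at least as many distinct irreducible modules as there are in a
multiplet; if it involves no more, then these modules form a multiplet;
and every multiplet occurs in this way.  We also obtain a lower bound
for the rank, which shows that on an inner symmetric space no such
operator has smaller rank than the Dirac operator.

The multiple $N$ cannot be omitted from the existence theorem (Example
\ref{example;lens}), and our proof gives no bound for it.  We do not
know whether one can always take $N=1$ for a multiplet.  We show that
one can on the flag manifold $G/T$ (Theorem \ref{theorem;flag}), where
the least possible rank is therefore half the order of the Weyl group.

The main tool, developed in \S\,\ref{section;cancel}, is a Chern
character for bundles with restricted isotropy representations.  It is
modelled on the delocalized Chern character of Baum, Brylinski and
MacPherson \cite{bbm}, which was extended to non-abelian groups by
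Albin and Melrose \cite{albin-melrose} and Dimakis and Melrose
\cite{dimakis-melrose}.  The facts about stratifications that it
requires are collected in Appendix \ref{section;control}.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elliptic pairs}\label{section;pairs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The existence of an invariant elliptic operator is a question about
equivariant vector bundles on a sphere.  In this section we formulate
that question and answer it in terms of characters.  The harder half
of the proof is deferred to \S\,\ref{section;cancel}.

\subsubsection*{Notation}

Throughout \S\S\,\ref{section;pairs}--\ref{section;cancel}, $H$ is a
compact Lie group, not necessarily connected.  We let $\m$ be a real
orthogonal $H$-module and $S(\m)$ its unit sphere.  All other modules
are complex, unitary and finite-dimensional.  We write $NU$ for the
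direct sum of $N$ copies of $U$, and we use the same letter for a
module and for the product bundle it defines on an $H$-space.
Elements of the representation ring $R(H)$ are identified with their
characters.  A smooth function \emph{vanishes to order $r$} at a point
if all its derivatives of order strictly less than $r$ vanish there.
We allow $r$ to be a half-integer; for $r=0$ the condition is empty.

\subsection{Symbols and operators}\label{subsection;symbols}

\begin{definition}
An \emph{elliptic symbol} from an $H$-module $U^0$ to an $H$-module
$U^1$ is a continuous equivariant map $\sigma\colon
S(\m)\to\Hom(U^0,U^1)$ all of whose values are invertible.  If such a
symbol exists, we call $(U^0,U^1)$ an \emph{elliptic pair}.  A
\emph{multiple} of $(U^0,U^1)$ is a pair $(NU^0,NU^1)$ with $N\ge1$.
\end{definition}

Suppose that $H$ is a closed subgroup of a compact Lie group $G$ and
that $\m=\g/\h$, identified with its dual.  Then a pair is elliptic if
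and only if there is a $G$-invariant elliptic pseudodifferential
operator
$$
D\colon\Gamma(G/H,G\times^HU^0)\longto\Gamma(G/H,G\times^HU^1).
$$
In one direction we take the principal symbol at the identity coset.
In the other we approximate $\sigma$ by a smooth symbol, choose an
operator with that principal symbol, and average over $G$.  If
$\sigma$ is the restriction of a homogeneous polynomial of degree $k$,
then its contraction with the $k$th covariant derivative of the
canonical connection is an invariant elliptic differential operator.

Replacing $H$ with a central extension we get in the same manner the
symbols of the twisted operators of
\cite[\S\,1.3]{landweber-sjamaar}.  From now on we speak only of
symbols.

\subsection{The existence theorem}\label{subsection;existence}

\begin{lemma}\label{lemma;order}
Let $h\in H$ and let $\lie{c}$ be the Lie algebra of its centralizer.
A smooth class function $a$ vanishes to order $r$ at $h$ if and only
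if the function $u\mapsto a(h\exp u)$ on $\lie{c}$ vanishes to order
$r$ at $0$.
\end{lemma}

\begin{proof}
The map $H\times\lie{c}\to H$ given by $(g,u)\mapsto gh\exp(u)g^{-1}$
has derivative $(v,u)\mapsto(\Ad h^{-1}-1)v+u$ at $(1,0)$, so it is a
submersion there.  The pullback of $a$ is independent of $g$.
\end{proof}

\begin{theorem}\label{theorem;existence}
The following conditions on two $H$-modules $U^0$ and $U^1$ are
equivalent.
\begin{enumerate}
\item\label{item;multiple}
A multiple of the pair $(U^0,U^1)$ is elliptic.
\item\label{item;order}
At every $h\in H$ the character $[U^0]-[U^1]$ vanishes to order
$\frac12\dim\m^h$.
\end{enumerate}
\end{theorem}

\begin{proof}
That \eqref{item;order} implies \eqref{item;multiple} is the case
$X=S(\m)$ of Theorem \ref{theorem;cancel} below.  For the converse we
may assume that $(U^0,U^1)$ itself has an elliptic symbol $\sigma$.
Let $h\in H$ have centralizer $C$ and suppose that $d=\dim\m^h>0$.  On
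$S(\m^h)$ the symbol commutes with $h$.  Hence for each $z\in\C$ the
$z$-eigenspaces $U^0_z$ and $U^1_z$ of $h$ are isomorphic as
$C$-equivariant bundles on $S(\m^h)$, and so have the same equivariant
Chern character there.  The map
$$
H^{2s}(BC;\C)\longto H_C^{2s}(S(\m^h);\C)
$$
is injective for $2s<d$, because it is induced by a bundle with fibre
$S^{d-1}$.  Therefore $\trace(u^s|U_z^0)=\trace(u^s|U_z^1)$ for all
$u\in\lie{c}$ and $2s<d$.  Now multiply by $z$, sum over $z$, and
apply Lemma \ref{lemma;order}.
\end{proof}

\begin{example}\label{example;lens}
Let $H=\Z/3\Z$ act on $\m=\C^2$ by scalars.  (This is the isotropy
representation of a flat four-torus.)  Let $U^0$ be the trivial
character and $U^1$ a nontrivial one.  Condition \eqref{item;order}
holds, but the pair is not elliptic, since $U^1$ defines a nontrivial
line bundle on the lens space $S^3/H$.
\end{example}

\subsection{Differential operators}\label{subsection;differential}

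Differential operators are subject to one further condition, which
depends on the parity of the order.

\begin{corollary}\label{corollary;differential}
Let $\eps=\pm1$.  A multiple of $(U^0,U^1)$ has an elliptic symbol
which is a homogeneous polynomial of some degree $k$ with
$(-1)^k=\eps$ if and only if at every $h\in H$
\begin{align*}
[U^0]-[U^1]&\quad\text{vanishes to order }\tfrac12\dim\ker(h-1|\m),\\
[U^0]-\eps[U^1]&\quad\text{vanishes to order }\tfrac12\dim\ker(h+1|\m).
\end{align*}
\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem;existence} to $H\times\{\pm1\}$, letting
$-1$ act on $\m$ by $-1$, on $U^0$ by $1$, and on $U^1$ by $\eps$.  We
find that the two conditions are equivalent to the existence, for some
multiple, of an elliptic symbol with $\sigma(-\xi)=\eps\sigma(\xi)$.
By the Weierstrass theorem and averaging, such a symbol can be
approximated by an equivariant polynomial of the same parity.
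Multiplying its homogeneous components by powers of $\abs{\xi}^2$
makes the polynomial homogeneous without changing it on the sphere.
\end{proof}

\begin{remark}\label{remark;mixed}
The second condition disappears if we allow differential operators of
mixed order.  Let $-1$ act on $U^p\oplus U^p$ by $(1,-1)$, so that the
characters vanish identically on $H\times\{-1\}$.  Under condition
\eqref{item;order} of Theorem \ref{theorem;existence} the same proof
gives, for some $N$, an elliptic symbol from $2NU^0$ to $2NU^1$ whose
four blocks are homogeneous polynomials of degrees
$\bigl(\begin{smallmatrix}2k&2k+1\\2k+1&2k+2\end{smallmatrix}\bigr)$.
The associated differential operator is elliptic in the sense of
Douglis and Nirenberg.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Admissible K-theory}\label{section;cancel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

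We now prove the remaining half of the existence theorem, for an
arbitrary closed $H$-manifold in place of the sphere.  Bundles which
use no isotropy representations other than those of $U^0$ and $U^1$
can be cancelled at the cost of passing to a multiple (Lemma
\ref{lemma;cancel}).  Their K-group is detected up to torsion by
differential forms on the strata of the orbit space (Proposition
\ref{proposition;chern}).  The hypothesis on the characters forces the
forms attached to $U^0$ and $U^1$ to be equal, for reasons of degree
(Lemma \ref{lemma;vanish}).

\subsubsection*{Notation}

We let $X$ be a closed $H$-manifold and put $U=U^0\oplus U^1$.  By
$\dim X^h$ we mean the largest dimension of a component of $X^h$, or
$-1$ if $X^h$ is empty.  As in Appendix \ref{section;control},
$X_1,\dots,X_r$ are the orbit type strata, numbered so that
$Z_j=X_1\cup\dots\cup X_j$ is closed, and $Y_j=X_j/H$.  We fix the
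equivariant retractions $\pi_j\colon O_j\to X_j$ and the horizontal
distributions $\ca{H}_j\subseteq TX_j$ described there.

\subsection{Admissible bundles}\label{subsection;admissible}

\begin{theorem}\label{theorem;cancel}
Suppose that at every $h\in H$ the character $[U^0]-[U^1]$ vanishes to
order $\frac12(1+\dim X^h)$.  Then for some $N\ge1$ the bundles $NU^0$
and $NU^1$ on $X$ are equivariantly isomorphic.
\end{theorem}

The proof is completed in \S\,\ref{subsection;vanish}.  It would not
be enough to show that the two bundles have the same class in
$K_H(X)$.

\begin{example}\label{example;stable}
Let $H=\U(1)$ act by scalars on $S^4=\C^2\cup\{\infty\}$ and trivially
on $S^1$.  The orbit space of $X=S^4\times S^1$ is $S^3\times S^1$.  A
clutching map $S^3\to\SU(2)$ of degree one defines a bundle on the
orbit space whose second Chern class has infinite order.  Its pullback
$E$ to $X$ is stably trivial, because $K_H^1(S^4)=0$ by Bott
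periodicity.  But no multiple of $E$ is trivial, since an equivariant
trivialization would descend to the orbit space.
\end{example}

\begin{definition}
An equivariant vector bundle $E$ on an $H$-space is \emph{admissible}
if, for each point $x$, every irreducible $H_x$-submodule of $E_x$
occurs in $U$.
\end{definition}

On a compact space the admissible bundles are exactly the direct
summands of the bundles $nU$.  Indeed, an $H_x$-equivariant surjection
from a multiple of $U$ to $E_x$ extends to a global equivariant
homomorphism (see \cite[\S\,1]{segal}), which is surjective near the
orbit of $x$, and finitely many of these suffice.  Thus the
Grothendieck group of admissible bundles on $X$ is $K_0(A_r)$, where
we define C$^*$-algebras
$$
A_j=C(Z_j,\End(U))^H,\qquad I_j=C_0(X_j,\End(U))^H.
$$
These fit into exact sequences $0\to I_j\to A_j\to A_{j-1}\to0$, with
$A_0=0$.  The following is a standard device in the theory of
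projective modules.

\begin{lemma}\label{lemma;cancel}
Suppose that $U^0\cong U^1$ as $H_x$-modules for all $x\in X$ and that
$[U^0]-[U^1]$ has finite order in $K_0(A_r)$.  Then $NU^0\cong NU^1$
on $X$ for some $N\ge1$.
\end{lemma}

\begin{proof}
We have $nU^0\oplus E\cong nU^1\oplus E$ for some $n\ge1$ and some
admissible $E$.  Repeated use of this isomorphism gives $lU^0\oplus
E\cong lU^1\oplus E$ for every multiple $l$ of $n$.  By the first
hypothesis, admissibility is unchanged if $U$ is replaced with $U^0$
or $U^1$.  So for large $l$ the bundle $E$ is a summand of both $lU^0$
and $lU^1$.  Adding the two complements in turn we get $2lU^0\cong
lU^0\oplus lU^1\cong2lU^1$.
\end{proof}

\subsection{Chern forms}\label{subsection;forms}

We work on $X_j\times\R^q$, where $H$ acts trivially on the parameter
$t\in\R^q$, or on an invariant open subset of it.  By a
\emph{connection} on a smooth equivariant bundle we mean an invariant
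covariant derivative which is defined only along $\ca{H}_j\oplus
T\R^q$.  A module carries the trivial connection, and a subbundle of
$nU$ the connection obtained by orthogonal projection.  Because
$d\pi_i(\ca{H}_j)\subseteq\ca{H}_i$, connections can be pulled back
along $\pi_i$.

For two such bundles $F$ and $E$, the equivariant homomorphisms $F\to
E$ are the sections of a vector bundle $\Hom_H(F,E)$ on
$Y_j\times\R^q$, with fibres $\Hom_{H_x}(F_x,E_x)$.  Differentiation
along horizontal lifts turns connections on $F$ and $E$ into an
ordinary connection on $\Hom_H(F,E)$.  Composition and evaluation of
homomorphisms are parallel.

In particular $\End_H(U)$ is a bundle of semisimple algebras on $Y_j$.
Its minimal central idempotents form a finite covering $\hat{Y}_j\to
Y_j$, whose points over the orbit of $x$ are the irreducible
$H_x$-modules $\kappa$ occurring in $U$.  These idempotents are
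parallel, since a derivation annihilates central idempotents.  Hence
$\Hom_H(U,E)$ is the direct image of a bundle with connection
$\hat{E}$ on $\hat{Y}_j\times\R^q$.  Its fibres are the spaces
$\Hom_{H_x}(U_\kappa,E_x)$, where $U_\kappa$ is the
$\kappa$-isotypical subspace of $U$.  We denote by
$$
\ch(E)\in\Omega^\even(\hat{Y}_j\times\R^q)
$$
the Chern character form of $\hat{E}$.  All forms have complex
coefficients.

The retractions do not lift to maps between the coverings, because an
irreducible module may split when it is restricted to a smaller
isotropy group.  Nevertheless forms can be pulled back.

\begin{lemma}\label{lemma;pullback}
For $i<j$ there is a unique local linear operation $\pi_i^\sharp$,
taking forms on $\hat{Y}_i\times\R^q$ to forms on the part of
$\hat{Y}_j\times\R^q$ over $O_i$, such that
\begin{equation}\label{equation;pullback}
\pi_i^\sharp(\beta\wedge\ch(E))=\pi_i^*\beta\wedge\ch(\pi_i^*E)
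\end{equation}
for all locally defined forms $\beta$ on $Y_i\times\R^q$ and
admissible bundles with connection $E$.  It commutes with $d$ and with
integration over the parameters, and
$\pi_l^\sharp\pi_i^\sharp=\pi_i^\sharp$ for $i<l<j$ wherever both
sides are defined.
\end{lemma}

\begin{proof}
Over a small open set $B\subseteq Y_i$ the stratum is a product
$H/K\times B$.  For each sheet $\kappa$ of $\hat{Y}_i$ choose a
connection on the bundle $F_\kappa=(H\times^K\kappa)\times B$.  The
form $\ch(F_\kappa)$ is closed, invertible on the sheet $\kappa$, and
zero on the other sheets.  So every form over $B\times\R^q$ is
uniquely a sum $\sum_\kappa\beta_\kappa\wedge\ch(F_\kappa)$ with
$\beta_\kappa\in\Omega(B\times\R^q)$, and we must send it to
$\sum_\kappa\pi_i^*\beta_\kappa\wedge\ch(\pi_i^*F_\kappa)$.  For
admissible $E$ the evaluation map
$$
\bigoplus_\kappa F_\kappa\otimes\Hom_H(F_\kappa,E)\longto E
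$$
is a parallel isomorphism, and so is its pullback.  This gives
\eqref{equation;pullback} for all $E$, and hence independence of the
choices.  The remaining assertions follow from the formula, because
the $F_\kappa$ do not depend on $t$, pullbacks of admissible bundles
are admissible, and $\pi_i\pi_l=\pi_i$.
\end{proof}

Let $\Omega_{j,q}$ be the complex of families $(\omega_i)_{i\le j}$ of
forms on the manifolds $\hat{Y}_i\times\R^q$ which vanish for $t$
outside a compact set and are \emph{controlled}, in the sense that
$\omega_l=\pi_i^\sharp\omega_i$ over a neighbourhood of $X_i$ whenever
$i<l$.  As explained after Lemma \ref{lemma;shrink}, a controlled
family on $Z_{j-1}$ extends to the complement of a compact subset of
$X_j$.  Multiplying the extension by a cutoff function we see that
\begin{equation}\label{equation;exact}
0\longto\Omega_c(\hat{Y}_j\times\R^q)\longto\Omega_{j,q}
\longto\Omega_{j-1,q}\longto0
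\end{equation}
is exact.  Integration over one parameter is an isomorphism
\begin{equation}\label{equation;suspension}
H^{*+1}(\Omega_{j,q+1})\cong H^*(\Omega_{j,q}),
\end{equation}
because the homotopy operator of the Poincar\'e lemma with compact
supports involves that parameter only and so preserves controlled
families.

\subsection{The Chern character}\label{subsection;chern}

Write $K_q(A)=K_0(C_0(\R^q)\otimes A)$.  By Lemma \ref{lemma;dense}
and the functional calculus, every element of $K_q(A_j)$ is of the
form $[p]-[p_\infty]$, where
$$
p\colon Z_j\times\R^q\longto\End(nU)
$$
is a controlled equivariant family of projections, equal to the
constant scalar matrix $p_\infty$ for $t$ outside a compact set.  The
image of $p$ is an admissible bundle, and near $X_i$ it is pulled back
along $\pi_i$, together with its connection.  By
\eqref{equation;pullback} the forms $\ch(p)-\ch(p_\infty)$ are a
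cocycle in $\Omega_{j,q}$.  Homotopies of projections can likewise be
taken controlled, and integration over the homotopy parameter shows
that the cohomology class is well defined.  In the same way, using
smooth projections equal to $p_\infty$ off a compact subset of
$X_j\times\R^q$, we define a Chern character on $K_q(I_j)$.

\begin{lemma}\label{lemma;stratum}
The map $\ch\colon K_q(I_j)\otimes\C\to
H_c^\even(\hat{Y}_j\times\R^q)$ is an isomorphism for all $q\ge0$.
\end{lemma}

\begin{proof}
The algebra $I_j$ consists of the sections vanishing at infinity of
the bundle of matrix algebras $\ca{A}=\hat{U}$ on $\hat{Y}_j$.  Our
map is the forgetful map $\phi$ from right $\ca{A}$-modules to vector
bundles, followed by the ordinary Chern character with compact
supports.  The latter is an isomorphism over $\C$.  Let $\psi$ be the
map in the opposite direction to $\phi$ given by $V\mapsto
V\otimes\ca{A}$.  Then $\phi\psi$ is multiplication by the vector
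bundle $\ca{A}$.  So is $\psi\phi$: for an $\ca{A}$-module $V$ the two
module structures on $V\otimes\ca{A}$ are naturally isomorphic, because
the flip of $\ca{A}\otimes\ca{A}$ is conjugation by a canonical
section.  On each of the finitely many components of $\hat{Y}_j$,
multiplication by $\ca{A}$ is a positive integer plus a nilpotent
operator.  Hence $\phi\otimes\C$ is invertible.
\end{proof}

\begin{proposition}\label{proposition;chern}
The map $\ch\colon K_q(A_j)\otimes\C\to H^\even(\Omega_{j,q})$ is
injective for $q=0$ and bijective for $q\ge1$.
\end{proposition}

\begin{proof}
We compare the exact sequence
\begin{equation}\label{equation;k}
K_{q+1}(A_{j-1})\overset\delta\longto K_q(I_j)\longto K_q(A_j)\longto
K_q(A_{j-1})\overset\delta\longto K_{q-1}(I_j),
\end{equation}
whose last term is omitted if $q=0$, with the cohomology sequence of
\eqref{equation;exact}, rewritten in even degrees by integration over
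a parameter as in \eqref{equation;suspension}.  The Chern character
evidently commutes with the two middle maps.  We claim that it
commutes up to sign with the connecting maps.

Choose a proper smooth invariant function $f\colon X_j\to[0,\infty)$.
Let $p(x,s,t)$ be a controlled projection on
$Z_{j-1}\times\R\times\R^q$, equal to $p_\infty$ for $\abs{s}\ge1$.
For large $c$ its controlled extension $\tilde{p}$ is defined where
$f>c-2$.  Up to sign, $\delta([p]-[p_\infty])$ is represented by the
projection
$$
(x,t)\longmapsto\tilde{p}(x,f(x)-c,t),
$$
extended by $p_\infty$ to the rest of $X_j\times\R^q$.  (Indeed,
$\delta$ is defined by placing $p$ on the cylinder of the space
$Z_j\cup(Z_{j-1}\times[0,\infty))$, whose K-group is that of $I_j$.
The cylinder coordinate extends continuously by $-1/f$ to a
neighbourhood of $Z_{j-1}$ in $Z_j$, and we can slide $\tilde{p}$
along this coordinate into $X_j$.)

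The substitution $s=f(x)-c$ respects horizontal vectors, so it
commutes with taking Chern forms.  On forms it induces the connecting
map of \eqref{equation;exact}.  To see this, note that by
\eqref{equation;suspension} each class in $H^*(\Omega_{j-1,q+1})$ is
represented by $db(s)\wedge\omega$, where $\omega\in\Omega_{j-1,q}$ is
closed and $b$ increases from $0$ to $1$ on $[-1,1]$.  The
substitution yields $d(b(f-c)\tilde\omega)$, which is the differential
of a lift of $\omega$ to $\Omega_{j,q}$.  This proves the claim.

The proposition now follows by induction on $j$ from Lemma
\ref{lemma;stratum}, using the five-lemma for $q\ge1$ and its
injectivity half for $q=0$.
\end{proof}

\subsection{The Chern forms of a module}\label{subsection;vanish}

\begin{lemma}\label{lemma;vanish}
Under the hypothesis of Theorem {\rm\ref{theorem;cancel}} we have
$\ch(U^0)=\ch(U^1)$ as forms on each $\hat{Y}_j$.
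\end{lemma}

\begin{proof}
Let $K$ be the isotropy group of a point of $X_j$.  Then $P=X_j^K$ is
a principal $N_H(K)/K$-bundle over $Y_j$.  Along $P$ the group $K$
acts trivially on $TX_j$ modulo the orbit directions, and hence on
$\ca{H}_j$.  So $\ca{H}_j$ is tangent to $P$ and is a principal
connection on it.

Let $\kappa$ be an irreducible $K$-module occurring in $U$ and let $L$
be the stabilizer of its isomorphism class in $N_H(K)$.  The manifold
$\hat{Y}_j$ is a disjoint union of quotients of the form $P/L$.  On
$P/L$ the bundle $\hat{U}^p$, with its connection, is associated with
the $L/K$-module $\Hom_K(U_\kappa,U^p)$.  Writing $a=[U^0]-[U^1]$, the
difference of the characters of these two modules is
$$
a_\kappa(l)=\int_K\overline{\trace(lk|U_\kappa)}\;a(lk)\,dk.
$$
For each $k\in K$ we have $\dim Y_j\le\dim P\le\dim X^k$.
Differentiating under the integral sign, we see that the derivatives
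of $a_\kappa$ at $1$ of all orders $s\le\frac12\dim Y_j$ vanish.  The
component of degree $2s$ of $\ch(U^0)-\ch(U^1)$ is obtained by
substituting the curvature of $P$ in the $s$th Taylor term of
$a_\kappa\circ\exp$.  It is therefore zero for $2s\le\dim Y_j$, and
there are no forms of higher degree.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{theorem;cancel}}]
By Lemma \ref{lemma;vanish} and Proposition \ref{proposition;chern},
the class $[U^0]-[U^1]$ has finite order in $K_0(A_r)$.  The
characters of $U^0$ and $U^1$ agree on every isotropy group, so Lemma
\ref{lemma;cancel} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{GKRS multiplets}\label{section;multiplet}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For connected groups of equal rank the existence theorem turns the
search for the shortest elliptic pairs into a problem about Laurent
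polynomials: which multiples of the Weyl denominator have the fewest
terms?  The answer is a converse to the Weyl character formula
(Proposition \ref{proposition;weyl}), and it leads to the minimality
theorem.  At the end of the section we treat flag manifolds without
passing to multiples.

\subsubsection*{Notation}

We follow \cite{landweber-sjamaar}.  Let $G$ be a compact connected
Lie group, $H\ne G$ a closed connected subgroup containing a maximal
torus $T$, $M=G/H$ and $\m=\g/\h$.  We identify $\lie{t}$ with
$\lie{t}^*$ by an invariant inner product.  Choose positive roots
$\ca{R}_H^+\subseteq\ca{R}_G^+$, with half-sums $\rho_H$ and $\rho_G$,
and put $\ca{R}_M^+=\ca{R}_G^+\setminus\ca{R}_H^+$.  The Weyl groups
are $W_H$ and $W_G$.  The set
$$
W^H=\{\,w\in W_G\mid w(\ca{R}_H^+)\subseteq\ca{R}_G^+\,\}
$$
has $\abs{W_G/W_H}$ elements, which is the Euler characteristic of
$M$.  In the group ring $\Z[\lie{t}^*]$ we put
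$$
\dd_G=\prod_{\alpha\in\ca{R}_G^+}(e^{\alpha/2}-e^{-\alpha/2}),\qquad
J_G(e^\mu)=\sum_{w\in W_G}\det(w)e^{w\mu},
$$
and we define $\dd_H$, $\dd_M$ and $J_H$ similarly.  Then
$\dd_G=\dd_H\dd_M$ and $\dd_M$ is $W_H$-invariant.

Since $M$ need not be $\Spin^c$, we must allow projective
representations.  We fix a central extension $H^{(\tau)}$ of $H$ by
$\U(1)$.  A \emph{module} now means an $H^{(\tau)}$-module on which
$\U(1)$ acts by scalar multiplication, and $R(H,\tau)$ is the
Grothendieck group of such modules.  A splitting of the extension on
the level of Lie algebras identifies their weights with a coset of the
character lattice of $T$ in $\lie{t}^*$, and their characters with
$W_H$-invariant elements of $\Z[\lie{t}^*]$.  We denote by $V_H(\mu)$
the irreducible module of highest weight $\mu$.  The \emph{length} of
$a\in R(H,\tau)$ is the number of irreducible modules that have
nonzero coefficient in $a$.

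\subsection{Multiples of the Weyl denominator}\label{subsection;weyl}

\begin{proposition}\label{proposition;divisible}
A multiple of a pair of modules $(U^0,U^1)$ is elliptic if and only if
$a=[U^0]-[U^1]$ is divisible by $\dd_M$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{theorem;existence} to $H^{(\tau)}$.  If its
condition \eqref{item;order} holds, then for each
$\alpha\in\ca{R}_M^+$ the character $a$ vanishes on the kernel of
$\alpha$ in the maximal torus $T^{(\tau)}$, and so is divisible by
$1-e^\alpha$.  These binomials are pairwise coprime in the factorial
ring $R(T^{(\tau)})$, so their product divides $a$.  Conversely,
exactly $\frac12\dim\m^t$ of the binomials vanish at $t\in
T^{(\tau)}$.  If their product divides $a$, then $a$ vanishes to that
order at $t$ along the torus.  As $T^{(\tau)}$ is a maximal torus of
the centralizer of $t$, condition \eqref{item;order} follows from
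Lemma \ref{lemma;order}.
\end{proof}

The inequality in the next result is a familiar use of Newton
polytopes.  The pairing of the vertices of a polygon that occurs in
the case of equality is known from geometric tomography; see
\cite{gardner-mcmullen}.

\begin{proposition}\label{proposition;weyl}
A nonzero element $f\in\Z[\lie{t}^*]$ divisible by $\dd_G$ has at
least $\abs{W_G}$ terms.  It has exactly $\abs{W_G}$ terms if and only
if
$$
f=c\,e^\nu J_G(e^{\lambda+\rho_G})
$$
for a nonzero integer $c$, a vector $\nu\in\lie{t}^*$, and a dominant
integral weight $\lambda$ of $[\g,\g]$.
\end{proposition}

\begin{proof}
Write $f=\dd_Gb$ and let $P(f)$ be the convex hull of the exponents of
$f$.  For $\xi\in\lie{t}$ let $f_\xi$ be the sum of the terms of $f$
on whose exponents $\xi$ is maximal.  Since $\Z[\lie{t}^*]$ is a
domain, we have $f_\xi=(\dd_G)_\xi b_\xi$ and $P(f)=P(\dd_G)+P(b)$.
In particular
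\begin{equation}\label{equation;face}
\text{$1-e^\alpha$ divides $f_\xi$ for every root $\alpha$ orthogonal
to $\xi$.}
\end{equation}
Let $\ca{C}$ be the open dominant chamber.  A generic $\xi\in w\ca{C}$
selects a vertex of $P(f)$ which is the sum of $w\rho_G$ and a vertex
of $P(b)$.  A vertex of a Minkowski sum has only one such
decomposition, so different chambers give different vertices.  This
proves the inequality.

Suppose that equality holds.  Then each chamber $w\ca{C}$ gives a
single vertex $v_w$, the normal fan of $P(f)$ is the Weyl fan, and $f$
has no exponents other than the $v_w$.  Let $\alpha_i$ be the simple
roots and $s_i$ the simple reflections.  The segment from $v_w$ to
$v_{ws_i}$ is an edge.  By \eqref{equation;face} the coefficients of
$f$ at its two ends are opposite, and
$$
v_w-v_{ws_i}=n_i(w)\,w\alpha_i
$$
for a positive integer $n_i(w)=n_i(ws_i)$.

We claim that $n_i(w)=n_i(ws_j)$ for $j\ne i$.  The vertices indexed
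by the coset $w\langle s_i,s_j\rangle$ span a two-dimensional face.
Its normal fan is the fan of a dihedral group, so it is a polygon with
all angles equal, say to $\theta$.  Take as its base the edge from
$v_w$ to $v_{ws_j}$, which is parallel to $\alpha=w\alpha_j$.  The two
neighbouring vertices $v_{ws_i}$ and $v_{ws_js_i}$ lie at heights
$$
n_i(w)\abs{\alpha_i}\sin\theta\quad\text{and}\quad
n_i(ws_j)\abs{\alpha_i}\sin\theta
$$
above the base.  If these differed, the line parallel to $\alpha$
through the lower of the two would leave the polygon through the
interior of an edge, and so would contain just one exponent of $f$.
But by \eqref{equation;face} the coefficients on such a line add up to
zero.  This proves the claim.

Thus $n_i=n_i(w)$ is independent of $w$.  Let $\lambda$ be the weight
with $\langle\lambda+\rho_G,\alpha_i^\vee\rangle=n_i$.  The vector
$v_w-w(\lambda+\rho_G)$ is unchanged when $w$ is replaced with $ws_i$,
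so it is a constant $\nu$, and $f$ has the stated form.  The converse
is clear.
\end{proof}

\subsection{The minimality theorem}\label{subsection;minimal}

Let $\lambda$ be a dominant integral weight of $[\g,\g]$ and let
$\nu\in\lie{t}^*$ be fixed by $W_H$.  The \emph{multiplet} with
parameters $(\lambda,\nu)$ is the family of distinct irreducible
modules
$$
V_w=V_H\bigl(w^{-1}(\lambda+\rho_G)-\rho_H+\nu\bigr)\qquad(w\in W^H).
$$
It is understood that $\lambda+\rho_G-\rho_H+\nu$ lies in the coset of
weights determined by $\tau$.  For $\nu=0$ these are the multiplets of
\cite{gkrs}; the parameter $\nu$, which is necessarily zero if $H$ is
semisimple, tensors them by a character of $\h$.  The \emph{even} and
\emph{odd} parts of the multiplet are the sums of the $V_w$ with
$\det(w)=1$ and with $\det(w)=-1$.  We denote their difference in
$R(H,\tau)$ by $a(\lambda,\nu)$.  The Weyl character formula for $H$
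and for $G$ gives the identity of \cite{gkrs},
\begin{equation}\label{equation;gkrs}
\dd_H\,a(\lambda,\nu)=e^\nu J_G(e^{\lambda+\rho_G})
=\dd_H\dd_M\,e^\nu[V_G(\lambda)].
\end{equation}

\begin{theorem}\label{theorem;minimal}
Let $(U^0,U^1)$ be an elliptic pair of modules with
$a=[U^0]-[U^1]\ne0$.
\begin{enumerate}
\item\label{item;length}
The length of $a$ is at least the Euler characteristic $\abs{W^H}$ of
$M$.
\item\label{item;equality}
The length is equal to $\abs{W^H}$ if and only if $a$ is an integer
multiple of the class $a(\lambda,\nu)$ of a multiplet.
\item\label{item;rank}
$\dim U^0=\dim U^1\ge\frac12\sum_{w\in W^H}\dim
V_H(w^{-1}\rho_G-\rho_H)$.
\end{enumerate}
Conversely, for every multiplet a multiple of the pair formed by its
even and odd parts is elliptic.
\end{theorem}

\begin{proof}
By Proposition \ref{proposition;divisible} we have $a=\dd_Mb$ with $b$
invariant under $W_H$.  Put $f=\dd_Ha=\dd_Gb$.  Each constituent
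$V_H(\mu)$ of $a$ contributes a multiple of $J_H(e^{\mu+\rho_H})$ to
$f$, and these sums have disjoint sets of $\abs{W_H}$ exponents.  So
the number of terms of $f$ is $\abs{W_H}$ times the length of $a$, and
\eqref{item;length} follows from Proposition \ref{proposition;weyl}.
In the case of equality $f=c\,e^\nu J_G(e^{\lambda+\rho_G})$.  The set
of exponents of $f$ is stable under $W_H$, so its barycentre $\nu$ is
fixed by $W_H$.  Now \eqref{equation;gkrs} gives
$a=c\,a(\lambda,\nu)$, which proves \eqref{item;equality}.

For $w\in W^H$ take a generic $\xi\in w^{-1}\ca{C}$ and let $\beta_w$
be the exponent of $b$ on which $\xi$ is maximal.  Since $\xi$ is
strictly $H$-dominant and $b$ is $W_H$-invariant, $\beta_w$ is
$H$-dominant.  The points $w^{-1}\rho_G+\beta_w$ are distinct vertices
of $P(f)$ and are strictly $H$-dominant.  Hence the modules
$V_H(w^{-1}\rho_G-\rho_H+\beta_w)$ are distinct constituents of
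$U^0\oplus U^1$.  By the Weyl dimension formula, deleting $\beta_w$
does not increase their dimensions.  This proves \eqref{item;rank}.

The last assertion follows from \eqref{equation;gkrs} and Proposition
\ref{proposition;divisible}.
\end{proof}

By Remark \ref{remark;mixed}, the operator carried by a multiplet can
be taken to be a differential operator of mixed order.  Up to sign,
$\dd_M$ is the Euler class of the twisted $\Spin^c$ Dirac operator
\cite[\S\,2.2]{landweber-sjamaar}.  So by \eqref{equation;gkrs} and
\cite[\S\,2.1]{landweber-sjamaar}, the symbol class of the multiplet
operator is a multiple of that of the Dirac operator with coefficients
in $e^\nu[V_G(\lambda)]$.

\begin{example}\label{example;symmetric}
Let $(G,H)$ be a symmetric pair and $\dim M=2l$.  The multiplet with
$\lambda=\nu=0$ is then the whole spinor module
\cite[\S\,2]{parthasarathy}.  By \eqref{item;rank}, every elliptic
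pair of non-isomorphic modules has rank at least $2^{l-1}$, which is
the rank of the Dirac operator.
\end{example}

\begin{example}\label{example;cayley}
If $H$ is transitive on $S(\m)$ with stabilizer $K$, then a pair is
elliptic exactly when its members are isomorphic over $K$, so no
multiples are needed.  For the Cayley plane $F_4/\Spin(9)$ we have
$K=\Spin(7)$ and $\abs{W^H}=3$.  Thus three irreducible
$\Spin(9)$-modules satisfy $V_1\oplus V_2\cong V_3$ over the
stabilizer of a spinor, in some order, if and only if they form one of
the triplets of \cite{gkrs}.  The first of these is $44+84=128$.
\end{example}

\subsection{Flag manifolds}\label{subsection;flag}

Let $H=T$.  A multiplet then consists of the characters
$w(\lambda+\rho_G)+\nu$ with $w\in W_G$.

\begin{theorem}\label{theorem;flag}
On $G/T$ the even and odd parts of every multiplet form an elliptic
pair.  Hence the least rank of an elliptic pair of non-isomorphic
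modules is $\frac12\abs{W_G}$, and up to order the pairs of this rank
are exactly those given by the multiplets.
\end{theorem}

For comparison, the Dirac operator has rank
$2^{\abs{\ca{R}_G^+}-1}$.  Tensoring by a character does not affect
symbols, so in the proof we may assume that $G$ is simply connected
and $\nu=0$.  Put $\mu=\lambda+\rho_G$ and let $U=U^0\oplus U^1$ be
the multiplet.  Let $S$ be the spinor module of $\m$, with
$\cliff(\xi)$ self-adjoint and $\cliff(\xi)^2=\abs{\xi}^2$.  We grade
$V=V_G(\lambda)\otimes S$ so that $[V^0]-[V^1]=[U^0]-[U^1]$.

For each closed connected subgroup $L\supseteq T$ we have
$S=S_{\g/\lie{l}}\otimes S_{\lie{l}/\lie{t}}$, and Kostant's cubic
Dirac operator of $(\g,\lie{l})$ acts on $V$ as an odd self-adjoint
$T$-equivariant operator $D_L$.  We need three of its properties.
\begin{enumerate}
\item[(a)]
$D_L$ anticommutes with $\cliff(\xi)$ for $\xi\in\lie{l}\cap\m$,
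because it is odd in the Clifford algebra of $\lie{l}^\perp$.
\item[(b)]
The kernel of $D_L$ is the sum over $w\in W^L$ of the spaces
$V_L(w^{-1}\mu-\rho_L)\otimes S_{\lie{l}/\lie{t}}$ (Kostant
\cite{kostant}).
\item[(c)]
If $L'\subseteq L$, then $D_{L'}-D_L$ anticommutes with $D_L$ (see
\cite[\S\,3]{huang-pandzic-renard}).  Equivalently,
$D_LD_{L'}+D_{L'}D_L=2D_L^2$.
\end{enumerate}

\begin{lemma}\label{lemma;family}
There is a continuous $T$-equivariant family $F(\xi)$, $\xi\in\m$, of
odd self-adjoint operators on $V$ such that $F(\xi)$ is invertible for
large $\abs{\xi}$ and, for every $\xi$, each character of the
stabilizer $T_\xi$ occurring in $\ker F(\xi)$ occurs in $U$.
\end{lemma}

\begin{proof}
Write $\xi=\sum_\alpha\xi_\alpha$ according to the decomposition of
$\m$ into real root spaces.  For $s\ge0$ let $K_s$ be the subgroup of
$T$ on which all roots $\alpha$ with $\abs{\xi_\alpha}>s$ are trivial,
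and let $L_s$ be the identity component of its centralizer in $G$.
The groups $L_s$ decrease with $s$, we have $K_0=T_\xi$, and $L_s=L_0$
for small $s$.  Put
$$
B(\xi)=\int_0^1D_{L_s}\,ds,\qquad
\xi'=\sum_{\abs{\xi_\alpha}>1}\bigl(1-\abs{\xi_\alpha}^{-1}\bigr)
\xi_\alpha,\qquad F(\xi)=B(\xi)+\cliff(\xi').
$$
This family is continuous and equivariant.  Since $\xi'\in\lie{l}_s$
for all $s\le1$, properties (a) and (c) give
$$
F(\xi)^2=\abs{\xi'}^2+\int_0^1\!\!\int_0^1D_{L_{\min(s,t)}}^2\,ds\,dt.
$$
So $F(\xi)$ is invertible if $\xi'\ne0$, and its kernel is always
contained in that of $D_{L_0}$.  By (b), every weight of this kernel
is congruent to an element of $W_G\mu$ modulo the roots of $L_0$, and
these roots are trivial on $T_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{theorem;flag}}]
Take a ball about the origin of $\m$ on whose boundary $F$ is
invertible, and identify the boundary with $S(\m)$.  The cokernel of
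$F(\xi)\colon V^0\to V^1$ is a quotient of a multiple of $U$ as a
$T_\xi$-module.  By compactness there is an equivariant homomorphism
$\phi\colon nU\to V^1$ over the ball, with $n\ge1$, which vanishes on
the boundary and makes $F+\phi\colon V^0\oplus nU\to V^1$ surjective.
The kernel of $F+\phi$ is an equivariant bundle on the ball, hence a
product bundle, and its class is $n[U]+[U^0]-[U^1]$.  On the boundary
it is isomorphic to $nU$.  Therefore
$$
U^0\oplus E\cong U^1\oplus E\quad\text{on $S(\m)$},\qquad
E=nU^0\oplus(n-1)U^1.
$$

We cancel the lines of $E$ one at a time.  Suppose that
$E=E'\oplus\C_\gamma$, where $\gamma\in W_G\mu$.  The isomorphism
gives two embeddings of $\C_\gamma$ in $U^0\oplus E$, with quotients
$U^0\oplus E'$ and $U^1\oplus E'$.  It suffices to show that they are
equivariantly homotopic.  They are equivariant maps $S(\m)\to
Q\setminus\{0\}$, where $Q=\Hom(\C_\gamma,U^0\oplus E)$.  Let $K$ be
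an isotropy group of $S(\m)$ and $L$ the identity component of its
centralizer, so that $L\ne T$.  The weights in $W_L\gamma$ all agree
with $\gamma$ on $K$, and half of them belong to $U^0$.  Thus
$\dim_\C Q^K\ge\frac12\abs{W_L}+1$, and $Q^K\setminus\{0\}$ is
$\abs{W_L}$-connected.  On the other hand $\dim\m^K$ is twice the
number of reflections in $W_L$, and so is at most $\abs{W_L}$.  Hence
the homotopy can be constructed cell by cell on a $T$-CW decomposition
of $S(\m)$.

This shows that $(U^0,U^1)$ is elliptic.  The remaining assertions
follow from parts \eqref{item;length} and \eqref{item;equality} of
Theorem \ref{theorem;minimal}, since all irreducible modules are
one-dimensional.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Control data}\label{section;control}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

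Here we supply the constructions on strata used in
\S\,\ref{section;cancel}.  They are equivariant forms of standard
arguments of Thom-Mather theory; compare the controlled forms and
connections of Goresky and Pardon \cite{goresky-pardon}.  All
neighbourhoods are open and invariant.

Let $X$ be a closed $H$-manifold.  Its \emph{strata} $X_1,\dots,X_r$
are the inverse images of the components of the orbit type manifolds
in $X/H$.  They form a Whitney stratification
\cite[\S\,2.7]{duistermaat-kolk}, and we number them so that each
$Z_j=X_1\cup\dots\cup X_j$ is closed.  By the theorem of Pflaum and
Wilkin \cite[\S\,2]{pflaum-wilkin} on the existence of equivariant
control data, there are neighbourhoods $O_j\subseteq X\setminus
Z_{j-1}$ of the $X_j$ and continuous equivariant retractions
$\pi_j\colon O_j\to X_j$, smooth on each stratum, such that
$$
\pi_i\pi_j=\pi_i\qquad(i<j)
$$
wherever both sides are defined.  We may shrink the $O_j$ at will.

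\begin{section-lemma}\label{lemma;shrink}
Given neighbourhoods $O_i'\subseteq O_i$ of the strata, there are
smaller neighbourhoods $O_i''$ such that $\pi_l(O_i''\cap
O_l'')\subseteq O_i'$ whenever $i<l$.
\end{section-lemma}

\begin{proof}
The stratum $X_i$ is closed in $X\setminus Z_{i-1}$, so it has a
neighbourhood $O_i''$ whose closure $C_i$ in $X\setminus Z_{i-1}$ lies
in $O_i'$.  For $i<l$ the set $C_i\cap\pi_l^{-1}(X_l\setminus O_i')$
is closed in $O_l$ and does not meet $X_l$.  Remove these sets from
$O_l''$.
\end{proof}

An equivariant map $g$ from $Z_j\times\R^q$ to an $H$-module is
\emph{controlled} if it is smooth on each $X_i\times\R^q$ and
$g(x,t)=g(\pi_i(x),t)$ for $x$ in a neighbourhood $O_i'$ of $X_i$.
Such a map is continuous.  If $g$ is controlled on
$Z_{j-1}\times\R^q$, then by the lemma the maps $\pi_i^*g$ on the sets
$O_i''$, $i<j$, agree on overlaps.  They define the \emph{controlled
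extension} of $g$ to a neighbourhood of $Z_{j-1}$ in $Z_j$, whose
complement is a compact subset of $X_j$.  The same applies to
differential forms, with $\pi_i^\sharp$ in place of $\pi_i^*$.

\begin{section-lemma}\label{lemma;dense}
Controlled maps with compact support are uniformly dense among the
continuous equivariant maps on $Z_j\times\R^q$ that vanish at
infinity.
\end{section-lemma}

\begin{proof}
Let $g$ be continuous and equivariant with compact support.  By
induction, approximate it within $\eps$ on $Z_{j-1}\times\R^q$ by a
controlled map.  The controlled extension of this map is within
$2\eps$ of $g$ over a neighbourhood of $Z_{j-1}$.  Patch it to a
smooth equivariant approximation of $g$ on $X_j\times\R^q$ by an
invariant cutoff function on $X_j$.
\end{proof}

\begin{section-lemma}\label{lemma;horizontal}
After shrinking the $O_i$, there are invariant subbundles
$\ca{H}_j\subseteq TX_j$, complementary to the orbit directions, such
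that $d\pi_i(\ca{H}_j)\subseteq\ca{H}_i$ on $X_j\cap O_i$ for all
$i<j$.
\end{section-lemma}

\begin{proof}
Suppose that $\ca{H}_1,\dots,\ca{H}_{j-1}$ satisfy the conditions on
neighbourhoods $O_i'$.  Choose $O_i''$ as in Lemma \ref{lemma;shrink},
and invariant sets $C_i\subseteq O_i''$ which are closed in
$X\setminus Z_{i-1}$ and contain $X_i$ in their interior.  For $l<j$
the map $d\pi_l$ carries orbit directions onto orbit directions.  So
$d\pi_l^{-1}(\ca{H}_l)$ is a subbundle of $TX_j$ over $X_j\cap O_l''$
which is transverse to the orbits, and it contains an invariant
complement to them.  Since $\pi_i=\pi_i\pi_l$, this complement
satisfies the condition for every $i\le l$ on $O_i''\cap O_l''$.

Use this complement on $X_j\cap O_l''\setminus\bigcup_{l<i<j}C_i$, and
any invariant complement on $X_j\setminus\bigcup_{i<j}C_i$.  These
open sets cover $X_j$.  The conditions are affine in the horizontal
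lift, so an invariant partition of unity gives a complement
$\ca{H}_j$ which satisfies the $i$th condition on $C_i$ for every
$i<j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Index of Notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\footnotesize\noindent
\begin{tabular}{@{}ll}
$a(\lambda,\nu)$&class of a multiplet, \S\,\ref{subsection;minimal}\\
$A_j$, $I_j$&algebras of equivariant maps to $\End(U)$,
\S\,\ref{subsection;admissible}\\
$\ch(E)$&Chern form of an admissible bundle,
\S\,\ref{subsection;forms}\\
$D_L$&Kostant's cubic Dirac operator, \S\,\ref{subsection;flag}\\
$\dd_G$, $\dd_H$, $\dd_M$&Weyl denominators and their quotient,
\S\,\ref{section;multiplet}\\
$\ca{H}_j$&horizontal distribution, Appendix \ref{section;control}\\
$\Omega_{j,q}$&complex of controlled forms,
\S\,\ref{subsection;forms}\\
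$\pi_j$, $\pi_j^\sharp$&retraction and pullback of forms, Appendix
\ref{section;control} and \S\,\ref{subsection;forms}\\
$R(H,\tau)$&twisted representation module,
\S\,\ref{section;multiplet}\\
$W^H$&representatives for $W_G/W_H$, \S\,\ref{section;multiplet}\\
$X_j$, $Y_j$, $Z_j$&stratum, its orbit space, closed union of strata,
\S\,\ref{section;cancel}\\
$\hat{Y}_j$&covering of $Y_j$ by isotropy representations,
\S\,\ref{subsection;forms}
\end{tabular}}

\begin{thebibliography}{99}

\bibitem{albin-melrose}
P.~Albin and R.~Melrose, \emph{Delocalized equivariant cohomology and
resolution}, arXiv:1012.5766.

\bibitem{baer}
C.~B\"ar, \emph{Elliptic symbols}, Math. Nachr. \textbf{201} (1999),
7--35.

\bibitem{bbm}
P.~Baum, J.-L. Brylinski, and R.~MacPherson, \emph{Cohomologie
\'equivariante d\'elocalis\'ee}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{300} (1985), 605--608.

\bibitem{bott}
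R.~Bott, \emph{The index theorem for homogeneous differential
operators}, Differential and Combinatorial Topology (S.~S. Cairns,
ed.), Princeton Univ. Press, Princeton, NJ, 1965, pp.~167--186.

\bibitem{dimakis-melrose}
P.~Dimakis and R.~Melrose, \emph{Equivariant K-theory and resolution
II: non-abelian actions}, arXiv:2101.00069.

\bibitem{duistermaat-kolk}
J.~J. Duistermaat and J.~A.~C. Kolk, \emph{Lie groups}, Universitext,
Springer, Berlin, 2000.

\bibitem{gardner-mcmullen}
R.~J. Gardner and P.~McMullen, \emph{On Hammer's X-ray problem}, J.
London Math. Soc. (2) \textbf{21} (1980), 171--175.

\bibitem{goresky-pardon}
M.~Goresky and W.~Pardon, \emph{Chern classes of automorphic vector
bundles}, Invent. Math. \textbf{147} (2002), 561--612.

\bibitem{gkrs}
B.~Gross, B.~Kostant, P.~Ramond, and S.~Sternberg, \emph{The Weyl
character formula, the half-spin representations, and equal rank
subgroups}, Proc. Natl. Acad. Sci. USA \textbf{95} (1998), 8441--8442.

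\bibitem{hotta}
R.~Hotta, \emph{Elliptic complexes on certain homogeneous spaces},
Osaka J. Math. \textbf{7} (1970), 117--160.

\bibitem{huang-pandzic-renard}
J.-S. Huang, P.~Pand\v{z}i\'c, and D.~Renard, \emph{Dirac operators and
Lie algebra cohomology}, Represent. Theory \textbf{10} (2006),
299--313.

\bibitem{kostant}
B.~Kostant, \emph{A cubic Dirac operator and the emergence of Euler
number multiplets of representations for equal rank subgroups}, Duke
Math. J. \textbf{100} (1999), 447--501.

\bibitem{landweber-sjamaar}
G.~D. Landweber and R.~Sjamaar, \emph{Character formul{\ae} and GKRS
multiplets in equivariant K-theory}, Selecta Math. (N.S.) \textbf{19}
(2013), 49--95, arXiv:1107.3578.

\bibitem{parthasarathy}
R.~Parthasarathy, \emph{Dirac operator and the discrete series}, Ann.
of Math. (2) \textbf{96} (1972), 1--30.

\bibitem{pengpan-ramond}
T.~Pengpan and P.~Ramond, \emph{M(ysterious) patterns in
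$\mathrm{SO}(9)$}, Phys. Rep. \textbf{315} (1999), 137--152.

\bibitem{pflaum-wilkin}
M.~J. Pflaum and G.~Wilkin, \emph{Equivariant control data and
neighborhood deformation retractions}, Methods Appl. Anal. \textbf{26}
(2019), 13--36, arXiv:1706.09539.

\bibitem{segal}
G.~Segal, \emph{Equivariant K-theory}, Inst. Hautes \'Etudes Sci.
Publ. Math. \textbf{34} (1968), 129--151.

\end{thebibliography}

\end{document}
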